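# Confluence modulo equivalence for Constraint Handling Rules without termination

Claude

*Autonomous unpublished manuscript*

**Abstract.** Christiansen and Kirkeby proved that a terminating CHR program is confluent modulo an equivalence exactly when its critical corners are joinable. We remove the termination hypothesis and keep the "if and only if". Our criteria apply to every program, invariant and equivalence, including programs with non-logical and incomplete built-ins. They add a condition on pairs of critical corners, which is vacuous for terminating programs. We also show that a condition linking different corners is unavoidable.

## 1. Previous results and contribution

Christiansen and Kirkeby [1] attach finitely many *abstract critical corners* to a CHR program with an invariant I and a state equivalence ≈. Their condition is:

**(J)** Every abstract critical corner is inconsistent, joinable modulo ≈, or split-joinable modulo ≈.

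Their main theorem says that a **terminating** program is confluent modulo ≈ if and only if (J) holds.

The strongest related results I know are the following, cited from memory.

* **CHR with invariants and equivalences.** Gall and Frühwirth [2] and Christiansen and Kirkeby [3] give criteria for the logic-based semantics. Like [1], they need termination to pass from local confluence to confluence, by Huet's theorem [4].
* **CHR without termination.** Raiser and Tacchella [5] use strong confluence. Haemmerlé [6] uses decreasing diagrams with labels on rules. These criteria are only sufficient, and do not cover invariants, user-defined equivalences or non-logical built-ins.
* **General rewriting.** Sufficient criteria include van Oostrom's decreasing diagrams [7], their versions modulo an equivalence [8, 9], and relative termination of critical steps [10]. When ≈ is equality, decreasing diagrams are complete for countable systems, even with two labels [11]. That result labels individual steps, and non-critical corners must be checked too.

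**What is new.**

1. Theorem A characterizes confluence modulo ≈ by critical corners for **all** programs. For terminating programs it is exactly the main theorem of [1].
2. Theorem B does the same for the stronger Church–Rosser property modulo ≈. Weakly decreasing ranks and labels can be used to reduce the set of pairs to be checked. It contains both the main theorem of [1] and the decreasing diagrams theorem for confluence.
3. Section 6 proves that no test on the joins of single corners can be exact. It also shows that Theorem B is strictly stronger than its decreasing diagrams part.

To my knowledge, these are the first exact critical-corner criteria for CHR without a termination assumption. Like the theorem of [1], they are not decision procedures.

## 2. Setting

### 2.1 Systems and corners

A *system* consists of states, steps x → y, and an equivalence ≈ on states. For CHR, the states are those satisfying I. We write →\* for finitely many steps and →⁼ for at most one step. A *reduct* of x is a state y with x →\* y. A state is *terminating* if no infinite derivation starts from it.

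Write x ↓ y (*joinable*) if x →\* u ≈ v ←\* y for some u, v. This relation is symmetric, and x →\* y ↓ z implies x ↓ z.

* The system is **confluent modulo ≈** if u ←\* x ≈ x′ →\* u′ implies u ↓ u′. This is Definition 1 of [1], the form needed for its main theorem.
* It is **Church–Rosser modulo ≈** if any two *convertible* states, meaning states connected by →, ← and ≈, are joinable. Equivalently, ↓ is transitive.

The second property implies the first. The converse holds in two standard cases.

* Every state has a normal form. Confluence modulo ≈ then gives convertible states equivalent normal forms.
* y ≈ c → d always implies y →\* · ≈ d, as when ≈ is equality. Derivations can then be copied across ≈, so confluence modulo ≈ makes ↓ transitive.

A *move* c ⇝ y is either a step c → y or a pair c ≈ y with c ≠ y. Its *source* is c. A *corner*

  y ⇜ c → d

consists of a move and a step with the same source. We call c its *ancestor* and y its *tip*. It is an α-corner if the move is a step, and a β-corner otherwise. Our corners are oriented, so each α-corner of [1] yields two.

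A *join* of the corner is a diagram y →\* · ≈ · ←\* d. The Abstract Critical Corner Theorem of [1], which does not assume termination, states that

  **(J) holds if and only if every corner has a join.**

We use (J) only in this form.

### 2.2 CHR

We use the semantics of [1]. A state is *failure*, *error*, or a store of indexed atoms with a propagation history, up to renaming.

A *built-in step* removes a built-in atom b and applies Exe(b). This is *failure*, *error*, or a substitution on variables of b.

A *rule step* matches the heads of a fresh copy of a rule with store constraints H. The application must not be recorded in the history, and the guard g must evaluate to a substitution γ with Hγ = H. The step removes the non-kept heads and the records mentioning them, and adds the body instantiated by γ. It records the application if the rule is a propagation.

The *critical* corners, described by the abstract critical corners of [1], are all β-corners and the α-corners formed by:

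* two different rule applications, one of which removes a constraint matched by the other;
* a rule application with a non-logical or I-incomplete guard, and a built-in sharing a variable with that guard;
* two different built-ins, one of which is non-logical or I-incomplete.

Here "I-incomplete" means that the predicate can give *error* under the invariant.

We make the usual conventions on Exe explicit. It respects renaming, and variables it introduces are fresh. Logical built-ins act by unification: if b is logical and Exe(b) ≠ *error*, there is an equation e such that each Exe(bθ) is an idempotent most general unifier of eθ, or *failure* if none exists. In guards, unifiers leave head variables unbound when possible.

All logical built-ins listed in [1] (`=`, `true`, `fail`, `is`, `>=`) act by unification in this sense. Any further built-in that does not should be counted as non-logical.

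**Lemma 1.** A non-critical corner y ← c → d has a join y →⁼ w ←⁼ d. Each step of this join uses the same rule or built-in predicate as the opposite step of the corner.

*Proof.* If the two steps are the same, then y = d. Otherwise there are three cases.

*Two rules.* A rule step instantiates no store variable. Neither step removes a constraint matched by the other, and their records differ. So each remains applicable after the other, with the same guard result. Both orders give the same store. They give the same history because a record added by one step mentions no index removed by the other.

*A rule and a built-in b.* The rule step leaves b unchanged. If Exe(b) is *failure* or *error*, executing b after the rule gives that same state.

Otherwise let θ = Exe(b). The guard result γ binds only variables local to the rule application, and θ involves none of these. It suffices to show that gθ evaluates to some γ′ that binds only local variables and satisfies θγ′ = γθ, up to renaming local variables. The rule then applies to Hθ, and both orders give the same state.

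If g shares no variable with b, take γ′ = γ. Otherwise g is logical. Its first atom amounts to an equation e with solved form {vᵢ = tᵢ}, where the vᵢ are local. Then eθ has solved form {vᵢ = tᵢθ}, and the corresponding unifiers satisfy θγ₁′ = γ₁θ. Induction along the guard gives γ′.

*Two built-ins.* Both are logical and neither gives *error*, so they amount to equations e₁ and e₂. Either order applies a most general unifier of {e₁, e₂} to the remaining store. If there is none, either order reaches *failure* in one or two steps. ∎

## 3. Results

### 3.1 Confluence modulo equivalence

Call an α-corner y ← c → d **loose** if d is not terminating and there is no w with y →\* w ←⁼ d. By Lemma 1, loose corners are critical. Put

  Loose(x) = {x} ∪ {tips of loose corners whose ancestor is a reduct of x}.

**Theorem A.** A CHR program with any invariant and any equivalence ≈ is confluent modulo ≈ if and only if (J) holds and

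**(PA)** w ↓ w′ whenever x ≈ x′, w ∈ Loose(x) and w′ ∈ Loose(x′).

For a terminating program, Loose(x) = {x}. Then (PA) is trivial, and we recover the main theorem of [1].

### 3.2 The Church–Rosser property

A **rank** is a map ρ from states to ordinals such that x → y implies ρ(y) ≤ ρ(x). It need not respect ≈. Constant maps are ranks, so every program has one.

A **labelling** gives each step s an ordinal ℓ⁺(s), and each move m an ordinal ℓ⁻(m).

A *path* is a sequence of links, each of which is a step traversed forwards or a move traversed backwards. The *κ-word* of a path lists, in order, the links whose source has rank exactly κ. A forward step s contributes the letter ν⁺, where ν = ℓ⁺(s). A backward move m contributes the letter μ⁻, where μ = ℓ⁻(m).

A corner y ⇜ c → d is thus a path from y to d whose ρ(c)-word has the form μ⁻ν⁺. A join y →\* u ≈ v ←\* d is another path from y to d. Its equivalence is a backward move with source v, omitted if u = v.

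The join is **decreasing** if its ρ(c)-word has the form

  U [ν⁺] V [μ⁻] W.  (∗)

Bracketed letters are optional. All labels in U are below μ, all labels in V are below max(μ, ν), and all labels in W are below ν. This is van Oostrom's shape [7], with links of other ranks ignored.

A corner with no decreasing join is **exposed**. Put

  Exp(x) = {tips of exposed corners whose ancestor c satisfies x →\* c and ρ(c) = ρ(x)}.

The labelling is **admissible** for ρ if:

* **(A1)** the move m of every joinable exposed corner satisfies ℓ⁻(m) > ℓ⁺(s) for all steps s;
* **(A2)** every joinable β-corner y ≈ c → d, with step s, has a join in which each step on the side of d whose source has rank ρ(c) has ℓ⁺-label below ℓ⁻(s).

**Theorem B.** Take any CHR program, invariant and equivalence ≈, any rank, and any admissible labelling. The program is Church–Rosser modulo ≈ if and only if (J) holds and

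**(PB)** for every state x, any two members of Exp(x) are joinable.

Admissibility places no restriction on the program. The **standard labelling**

  ℓ⁺ = 0,  ℓ⁻ = 1 on equivalence moves,  ℓ⁻ = 2 on steps

is admissible for every program and every rank.

More generally, call a labelling a *rule labelling* if the labels of a step depend only on its rule or built-in predicate. For rule labellings, Lemma 1 gives each non-critical corner a decreasing join. So (A1), (A2) and (PB) involve only critical corners.

With constant rank, ≈ equal to equality, ℓ⁺ = ℓ⁻ and no exposed corners, Theorem B is the decreasing diagrams theorem on which [6] rests. Theorem B also says exactly what must be checked when exposed corners remain.

### 3.3 Two corollaries

Call a join *short* if it has the form y →\* · ≈ · ←⁼ d for an α-corner, or y →\* · ≈ d for a β-corner. Under the standard labelling, two facts follow directly from (∗):

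* Every short join is decreasing.
* If ρ(d) < ρ(c), every join is decreasing, since its word contains only letters 0⁺.

Call a step c → d *delicate* if some critical corner y ⇜ c → d has no short join.

**Corollary C.** Suppose no derivation contains infinitely many delicate steps. Then (J), confluence modulo ≈, and the Church–Rosser property modulo ≈ are equivalent.

*Proof.* Let x ≻ y mean that some derivation from x to y contains a delicate step. This relation is well founded. Its ordinal height function is a rank that strictly decreases on delicate steps. Under (J) and the standard labelling, no corner is exposed, so Theorem B gives the Church–Rosser property. The other implications are immediate. ∎

So the criterion of [1] holds *unchanged* under a much weaker hypothesis. This hypothesis is modelled on [10].

**Corollary D.** A program is Church–Rosser modulo ≈ if and only if (J) holds and there is a rank with the following property: under the standard labelling, any two exposed critical corners whose ancestors have equal rank have joinable tips.

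*Proof.* The property implies (PB). Conversely, give distinct convertibility classes distinct ordinals. This is a rank, and tips whose ancestors have equal rank are convertible. ∎

This form needs no reachability analysis. One checks that steps do not increase the rank, in place of a termination proof. A program with N abstract critical corners then has N cases for (J) and at most N(2N+1) cases for pairs.

The proofs of Theorems A and B below hold for every abstract system, with (J) read as "every corner has a join".

## 4. Proof of Theorem A

Call a state x **transitive** if p ↓ x ↓ q implies p ↓ q for all states p, q. The states p and q need not be terminating.

**Lemma 2.** Under (J), every terminating state is transitive.

*Proof.* Use well-founded induction on the terminating state x. Let p ↓ x ↓ q. Either p →\* p′ ≈ x for some p′, or x → y with p ↓ y. The same alternatives hold for q, with q′ and y′.

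* If the first alternative holds for both, then p′ ≈ q′, so p ↓ q.
* If p →\* p′ ≈ x → y′ ↓ q, then (J) gives p′ ↓ y′. So p ↓ y′ ↓ q, and y′ is transitive by induction. The mirror case is the same.
* If the second alternative holds for both, then (J) gives p ↓ y ↓ y′ ↓ q. Both y and y′ are transitive by induction. ∎

The next proof adapts Huet's argument for strong confluence [4].

**Lemma 3.** Assume (J). If z ↓ w for all w ∈ Loose(x), then z ↓ u for every reduct u of x.

*Proof.* We have x ↓ z. So it suffices to show that if c is a reduct of x, c ↓ z and c → y, then y ↓ z.

Write c →ⁿ v ≈ z′ ←\* z, and use induction on n. If n = 0, then z′ ≈ c → y. By (J), y ↓ z′, and hence y ↓ z.

If n > 0, write c → d →ⁿ⁻¹ v and consider the corner y ← c → d.

* If d is terminating, then y ↓ d ↓ z by (J), and Lemma 2 gives y ↓ z.
* If y →\* w ←⁼ d, then w ↓ z, either because w = d or by the induction hypothesis at d. Hence y ↓ z.
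* Otherwise the corner is loose. Then y ∈ Loose(x), so y ↓ z by assumption. ∎

**Proof of Theorem A.** Confluence modulo ≈ implies (J). It implies (PA) because every member of Loose(x) is a reduct of x.

Conversely, assume (J) and (PA), and let u ←\* x ≈ x′ →\* u′. For each w′ ∈ Loose(x′), condition (PA) lets us apply Lemma 3 to x with z = w′. This gives u ↓ w′ for all w′ ∈ Loose(x′). Now apply Lemma 3 to x′ with z = u. This gives u ↓ u′. ∎

## 5. Proof of Theorem B

Consider two rewrite rules on words, applicable at any position.

* **(R1)** Replace a letter by a possibly empty word whose labels are all smaller.
* **(R2)** Replace μ⁻ν⁺ by a word of the form (∗).

The following lemma is the known combinatorial core of decreasing diagrams [7, 9]. We include a proof for completeness.

**Lemma 4.** Rewriting by (R1) and (R2) terminates.

*Proof.* Suppose not. Choose an infinite rewrite sequence for which the largest label λ of the first word is as small as possible.

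No rule creates a label above λ or increases the number of λ-letters, so that number is eventually constant. From then on, a use of (R2) with μ = ν = λ reduces the number of pairs in which λ⁻ stands to the left of λ⁺. No other rewrite changes that number, so such uses eventually stop.

The λ-letters now form a fixed sequence. They divide the word into finitely many *gaps*, whose labels are below λ. Each remaining rewrite is of one of three kinds.

1. It rewrites inside one gap.
2. It uses (R2) with μ = λ > ν. The gap to the right of λ⁻ is rewritten by (R1), since its first letter ν⁺ becomes W. The gap to the left is *disturbed*, meaning changed in some other way.
3. It uses (R2) with ν = λ > μ. Symmetrically, the gap to the left of λ⁺ is rewritten by (R1), and the gap to the right is disturbed.

Across each λ-letter, draw an arrow towards the gap it can disturb. This orients a path graph, so there is no directed cycle. Among the gaps rewritten infinitely often, choose one that receives no arrow from another such gap. It is disturbed only finitely often. It therefore yields an infinite rewrite sequence with all labels below λ, a contradiction. ∎

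**Proof of Theorem B.** Necessity is immediate: the two ends of a corner are convertible, and so are any two members of Exp(x).

For sufficiency, assume (J) and (PB). We prove by induction on ρ(x) that every state x is transitive. This makes ↓ transitive, as required.

Fix x. Let κ = ρ(x), and let X be the set of reducts of x. By induction, all states of rank below κ are transitive. Call a state z **good** if z ↓ x and z ↓ w for every w ∈ Exp(x).

**Claim.** If z is good and p ↓ x, then p ↓ z.

*Proof of the Claim.* Define

  B = {reducts of z} ∪ {t ∈ X : ρ(t) < κ and t ↓ z},

  G = {v : v ≈ t for some t ∈ B}.

The states in the second part of B are transitive. Hence B is closed under steps, and every state of G is joinable with z. Also, every move from B ends in G.

A *witness* is a path from p to a state of G in which every backward link has its source in X. One exists: follow a join of p with x, and then the derivation from x in a join of x with z.

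Order witnesses lexicographically, first by their κ-words under rewriting, and then by their number of backward links. This order is well founded by Lemma 4. Take a minimal witness. If it has no backward link, then p reduces to a state of G, so p ↓ z.

Otherwise, let m: c ⇝ y be its last backward link. The witness ends with

  y ⇜ c →\* v,  where c ∈ X and v ∈ G.

If y ∈ G, cut the witness at y. Its word loses a possibly empty suffix, and it has fewer backward links. This contradicts minimality.

So y ∉ G, and hence c ∉ B. Since c ∈ X and c ↓ z, we must have ρ(c) = κ. In particular, m contributes a letter to the word. There are three cases.

*Case 1: no link follows m.* Then c ∈ G, so c ≈ t for some t ∈ B, with t ≠ c. The move m is a step, since otherwise y ∈ G. Apply (J) and (A2) to the β-corner t ≈ c → y. We obtain

  t →\* t′ ≈ v′ ←\* y,

where the steps of y →\* v′ with source of rank κ have ℓ⁺-labels below ℓ⁻(m). Since t′ ∈ B, we have v′ ∈ G. Replace m by y →\* v′. This gives a witness, and the word changes by (R1).

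*Case 2: a step c → d follows m, and the corner y ⇜ c → d has a decreasing join.* Replace the corner by that join. The sources of the new backward links are reducts of d, so they lie in X. This gives a witness, and the word changes by (R2).

*Case 3: a step c → d follows m, and the corner is exposed.* Then y ∈ Exp(x). Since z is good, y ↓ z, so y →\* v′ for some v′ ∈ G. Replace m and everything after it by y →\* v′. By (J) and (A1), all new labels are below ℓ⁻(m). This gives a witness, and the word changes by one or more uses of (R1).

Each case contradicts minimality, which proves the Claim.

We now use the Claim twice. Let p ↓ x ↓ q.

Every w ∈ Exp(x) is good. Indeed, w ↓ x because x →\* c ⇝ w for some c, and (PB) supplies the rest. So the Claim gives q ↓ w for every w ∈ Exp(x). Thus q is itself good, and the Claim with z = q gives p ↓ q. ∎

## 6. An example, and why the pair conditions are needed

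### 6.1 A non-terminating example

Two counters run independently. When they agree, they may start the collecting rule of [1].

```
r1 @ a(N) <=> M is N+1 | a(M).
r2 @ b(N) <=> M is N+1 | b(M).
r3 @ a(N), b(N) <=> set([]).
r4 @ set(L), item(A) <=> set([A|L]).
```

The invariant allows a multiset T of items with constant arguments, together with either

* one `a(i)` and one `b(j)` with i, j ∈ ℕ, written (i, j; T); or
* one `set(L)` with L a list of constants, written (L; T).

The history is empty. States are equivalent if they differ only by a permutation of L. The program is not terminating, so [1–3] do not apply.

Use a constant rank and the standard labelling. The critical corners are as follows.

* Two uses of r4 join modulo ≈ in one step on each side. This join is short.
* A β-corner has a short join, obtained by copying the r4 step.
* At (n, n; T), rules r1 and r3 overlap. They join by (n+1, n; T) → (n+1, n+1; T) → ([]; T). This join is short when the tip is (n+1, n; T). The overlap of r2 and r3 is symmetric.

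So (J) holds, and every exposed tip has the form ([]; T). Rules r1 and r2 preserve T, so each Exp(x) has at most one element. Thus (PB) is trivial, and the program is Church–Rosser modulo ≈.

**Proposition 5.** For this program, every rank and every rule labelling leave some corner exposed.

*Proof.* We first note a property of words of the form (∗): any backward letter after a letter μ⁻ has label below ν. If μ < ν, all backward letters have labels below ν. If μ ≥ ν, the letter μ⁻ must be the bracketed one, so later letters lie in W. Symmetrically, any forward letter before a letter ν⁺ has label below μ.

Suppose no corner is exposed, and take T = ∅. Choosing a counter state of least rank shows that, for some n, the rank is constant on all (i, j; ∅) with i, j ≥ n. Consider two corners at (n, n; ∅).

* Take move r3 and step r1. Every join uses r2 before its final r3 step, and both are traversed backwards. Hence ℓ⁻(r2) < ℓ⁺(r1).
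* Take move r2 and step r3. Every join uses r1 before its final r3 step, and both are traversed forwards. Hence ℓ⁺(r1) < ℓ⁻(r2).

These inequalities contradict each other. ∎

So rule-labelled decreasing diagrams, as in [6], fail here even after adding invariants, equivalences and ranks.

### 6.2 Single corners cannot give an exact test

**Proposition 6.** There is no property Φ, depending only on a corner and one of its joins, such that every CHR program with an invariant is confluent exactly when each critical corner has a join satisfying Φ.

*Proof.* Let ≈ be equality. Allow the stores {`a(i)`, `b(j)`} for i, j ∈ ℕ, {`set([])`} and {`other`}. Consider the rule

```
r5 @ a(N), b(M) <=> M is N+2 | other.
```

The programs P = {r1, r2, r3} and Q = {r1, r2, r5} are confluent. In P, every reduct of a counter state reduces to `set([])`. In Q, it reduces to `other`. So if Φ exists, all their critical corners have joins satisfying Φ.

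Rules r3 and r5 never apply to the same state. Hence every corner of P ∪ Q is a corner of P or of Q, and its join remains available. The test therefore accepts P ∪ Q. But in P ∪ Q the store {`a(0)`, `b(0)`} has two different normal forms. ∎

### 6.3 Arbitrary labels cannot replace the pair condition

When ≈ is equality, a suitable labelling of individual steps removes all exposed corners of a countable confluent system [11]. This fails modulo an equivalence, even for finite systems.

**Proposition 7.** There is a one-rule program with six I-states that is Church–Rosser modulo ≈, but has an exposed corner for every rank and every admissible labelling.

*Proof.* Take the rule `p(X,Y,Z) <=> p(X,Z,Y)`. An I-state is a single `p` constraint whose arguments are a permutation of 1, 2, 3. Let ≈ allow swapping the first two arguments.

This system is isomorphic to ℤ/6 with steps 2i ⇄ 2i+1 and equivalences 2i+1 ≈ 2i+2. Any two of its three step-cycles are linked by exactly one equivalence. So any two states are joinable.

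Define a system on ℤ by the same formulas. It is not Church–Rosser modulo ≈, because 0 and 4 are convertible but not joinable.

Both systems have only trivial α-corners. A β-corner on ℤ projects to one on ℤ/6. Any join of the projection stays in two cycles and uses their unique linking equivalence, so it lifts to a join on ℤ.

Suppose some rank and admissible labelling on ℤ/6 left no corner exposed. Pull them back to ℤ. Lifting joins gives (J), admissibility and the absence of exposed corners there. Theorem B, which holds for abstract systems, would make the system on ℤ Church–Rosser modulo ≈. This is a contradiction. ∎
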